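# Local extinction in multi-type continuous-state branching processes with immigration: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foucart and Uribe Bravo determined when a one-type continuous-state branching process with immigration (CBI) hits zero, and described its zero set. For several types, only sufficient conditions for hitting or avoiding the boundary were known. We give a necessary and sufficient condition for any prescribed set of types to vanish simultaneously, and to do so within any prescribed σ-compact set of times. The mechanisms are arbitrary and no moments are assumed. Nonlinear interaction is allowed on the types of infinite variation, and it does not affect the criterion. We also compute the Hausdorff dimension of the zero set, path by path.

## 1. Setting and results

### 1.1 The model

Write $[d]=\{1,\dots,d\}$, $|z|=\sum_i|z_i|$ and $y^K=(y_i)_{i\in K}$. Let $\mathbf 1_K$ be the indicator vector of $K$, and $\mathbf 1=\mathbf 1_{[d]}$. For $\lambda\in\mathbb R_+^d$ let
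$$\Phi(\lambda)=\langle\beta,\lambda\rangle+\int(1-e^{-\langle\lambda,z\rangle})\,\nu(dz),$$
$$\Psi_i(\lambda)=c_i\lambda_i^2-\sum_jb_{ij}\lambda_j+\int\big(e^{-\langle\lambda,z\rangle}-1+\lambda_iz_i1_{|z|\le1}\big)\mu_i(dz).$$
Here $\beta_i,c_i\ge0$, and $b_{ij}\ge0$ for $i\ne j$. The measures $\nu$ and $\mu_i$ on $\mathbb R_+^d\setminus\{0\}$ integrate $1\wedge|z|$ and $1\wedge(z_i^2+\sum_{j\ne i}z_j)$ respectively. Let $g:\mathbb R_+^d\to\mathbb R^d$ be Borel and locally bounded. For $f\in C_b^2$ put
$$\begin{aligned}\mathcal Lf(y)={}&\langle\beta,\nabla f\rangle+\int(f(y+z)-f(y))\,\nu(dz)\\&+\sum_iy_i\Big[c_i\partial_i^2f+\sum_jb_{ij}\partial_jf+g_i(y)\partial_if+\int\big(f(y+z)-f(y)-z_i1_{|z|\le1}\partial_if\big)\mu_i(dz)\Big].\end{aligned}$$

A *solution* is an adapted $\mathbb R_+^d$-valued process $Y$, on a space satisfying the usual conditions, with two properties.

- It is càdlàg on $[0,\zeta)$, where $\rho_n=\inf\{t:|Y_t|>n\}$, $\zeta=\lim\rho_n$, and $\rho_n<\zeta$ whenever $\rho_n<\infty$.
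- The process $f(Y_t)-\int_0^t\mathcal Lf(Y_s)ds$, stopped at $\rho_n$, is a martingale for all $n$ and all $f\in C_b^2$.

For $g=0$ this describes the general $d$-type CBI process [5], with explosion allowed. Linear $g$ gives Lotka–Volterra interaction. For $\emptyset\ne I\subseteq[d]$ we study
$$\mathcal Z_I=\{t\in(0,\zeta):Y_t^I=0\}.$$

### 1.2 Previous results

**One type.** Let $d=1$, $g=0$, and let $v$ solve $v'=-\Psi(v)$ with $v(0+)=\infty$. Foucart and Uribe Bravo [9] proved that zero is hit if and only if
$$\int_0^1\exp\Big(\int_h^1\Phi(v(r))\,dr\Big)dh<\infty.\tag{1}$$
Using random covering [8], they identified the closed zero set as the closed range of a subordinator. They also found its dimension, and decided when it has positive measure and when it is a union of intervals. Duhalde, Foucart and Ma [6] computed Laplace transforms of hitting times. Hong and Mytnik [11] give dimension bounds for a Feller diffusion with deterministic time-dependent immigration.

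**Several types.** The best results I know of are the following.

- Friesen, Jin and Rüdiger [10] take $g=0$ and assume first moments for the branching. They show that type $i$ never vanishes if (1) fails for the mechanisms restricted to the $i$-th axis. This condition is not necessary (Example 2 below).
- Jin and Zhou [13] allow Lotka–Volterra interaction. They prove non-attainment of the boundary if $\beta_i>c_i$ for all $i$, or if $\beta_i=c_i$ and the jumps have finite variation. They prove attainment when $b$ is diagonal and all jump measures are finite. For this they need $\beta_i<c_i$ with competitive interaction, or $\beta_i<c_i/2$ with other conditions on the interaction.
- Chaumont and Marolleau [4] extend Grey's extinction criterion to several types without immigration.

The method of [9] does not carry over to $I\ne[d]$. Types outside $I$ keep producing types in $I$ at a random rate, so $\mathcal Z_I$ is in general not regenerative.

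### 1.3 New results

Put $\psi_i(q)=\Psi_i(q\mathbf 1_{\{i\}})$, and define two disjoint sets of types:
$$G=\Big\{i:\psi_i>0\text{ near }\infty,\ \int^\infty\frac{dq}{\psi_i(q)}<\infty\Big\},\qquad B=\Big\{i:c_i=0,\ \int_{|z|\le1}z_i\,\mu_i(dz)<\infty\Big\}.$$
These are the types satisfying Grey's condition and the types of finite variation. In all three theorems, $Y$ is a solution with $Y_0=x$, and we assume:

**(A)** $g_j\equiv0$ for $j\in B$, and $x\in(0,\infty)^d$. If $G=[d]$, any $x\in\mathbb R_+^d$ is allowed.

In particular, every CBI process started in the interior is covered.

For $\emptyset\neq K\subseteq G$, let $v=v^K$ be the unique solution on $(0,\infty)$, positive on $K$, of
$$v_i'=-\Psi_i(v),\quad v_i(0+)=\infty\quad(i\in K),\qquad v_j=0\quad(j\notin K)$$
(see Lemma 1). Define
$$H_K(y,r)=\Phi(v^K(r))-\sum_{j\notin K}y_j\Psi_j(v^K(r)),\qquad k_K(y,h)=\exp\int_h^1H_K(y,r)\,dr.$$
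Since $\Psi_j(v^K)\le0$ for $j\notin K$, the function $H_K$ is nonnegative and nondecreasing in $y$.

**Theorem 1 (integral test).** *Suppose $B=\emptyset$. Then $P(\mathcal Z_I\ne\emptyset)>0$ if and only if*
$$\int_0^1k_K(\varepsilon\mathbf 1,h)\,dh<\infty\quad\text{for some }\varepsilon>0\text{ and some }K\text{ with }I\subseteq K\subseteq G.\tag{2}$$
*In that case $\mathcal Z_I$ is a.s. unbounded on $\{\zeta=\infty,\ \liminf_{t\to\infty}|Y_t|<\infty\}$.*

Condition (2) involves neither $x$ nor $g$. Example 2 shows that one can neither restrict to $K=I$ nor take $\varepsilon=0$.

Types of finite variation stay above a deterministic floor, which enters the general criterion. For $j\in B$ put $\tilde b_{ij}=b_{ij}$ if $i\neq j$, and $\tilde b_{jj}=b_{jj}-\int_{|z|\le1}z_j\,\mu_j(dz)$. The *floor* $\ell$ is given by
$$\ell_j\equiv0\quad(j\notin B),\qquad \ell_j'=\beta_j+\sum_i\ell_i\tilde b_{ij},\quad \ell_j(0)=x_j\quad(j\in B).$$
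Let $R$ be the largest subset of $B$ such that every $j\in R$ satisfies
$$\Big(\nu+\sum_i\mu_i\Big)(z_j>0)<\infty\quad\text{and}\quad b_{ij}=0\ \text{ for all }i\notin R.\tag{3}$$
It exists because the property is stable under unions. For $0\le s\le t$ put
$$\kappa^{K,\varepsilon}(s,t)=\exp\int_0^sH_K\big(\ell(u)+\varepsilon\mathbf 1_{R^c},\,t-u\big)\,du\in[1,\infty].$$

**Theorem 2 (general criterion).** *Let $E\subseteq(0,\infty)$ be σ-compact. Then $P(\mathcal Z_I\cap E\ne\emptyset)>0$ if and only if there are $\varepsilon>0$, a set $K$ with $I\subseteq K\subseteq G$, and a probability measure $\sigma$ with compact support in $E$, such that*
$$\iint_{s\le t}\kappa^{K,\varepsilon}(s,t)\,\sigma(ds)\,\sigma(dt)<\infty.$$

Taking $E=(0,\infty)$ decides boundary attainment for every multi-type CBI process started in the interior.

For $y$ such that $K(y):=\{i:y_i=0\}$ is a nonempty subset of $G$, put
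$$\alpha(y)=\limsup_{h\downarrow0}\frac{\log k_{K(y)}(y,h)}{\log(1/h)},\qquad D(y)=(1-\alpha(y))^+.$$

**Theorem 3 (structure of the zero set).**

*(a) Almost surely, for every open $O\subseteq(0,\infty)$ that meets $\mathcal Z_I$,*
$$\dim_H(\mathcal Z_I\cap O)=\sup_{t\in\mathcal Z_I\cap O}D(Y_t).$$

*(b) $\mathcal Z_I$ has positive Lebesgue measure with positive probability if and only if $\int_0^1H_K(\mathbf 1,r)\,dr<\infty$ for some $K$ with $I\subseteq K\subseteq G$.*

*(c) $\mathcal Z_I$ has nonempty interior with positive probability if and only if $\sup_{r\le1}H_K(\mathbf 1,r)<\infty$ for some $K$ with $I\subseteq K\subseteq G$.*

*(d) Let $Y$ be a CBI process with $G=[d]$ and $x=0$, and put $k=k_{[d]}(0,\cdot)$. If $\int_0^1k<\infty$, then $\overline{\mathcal Z_{[d]}}$ is the closed range of a possibly killed subordinator with Laplace exponent $q\mapsto\big(\int_0^\infty e^{-qt}k(t)\,dt\big)^{-1}$.*

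For $d=1$ and $g=0$, Theorems 1 and 3(b)–(d) give the main theorem of [9]. In that case Theorem 2 corresponds, through the cutout description in [9], to Kahane's covering theorem [14]. The main new content is Theorems 1, 2 and 3(a)–(c) for several types or $g\neq0$. Part (d) is a direct extension of the one-type statement.

The proofs replace random covering by a pair of exponential sub- and supermartingales, related to the one-type functions of [6]. Using a hitting distribution as a measure of finite energy is a classical idea (see [1, 14]), as is bounding a dimension from below with test sets.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. Put $C_n=1+\sup_{|y|\le n}|g(y)|$. We have
$$\mathcal Le^{-\langle\lambda,\cdot\rangle}(y)=\Lambda(y,\lambda)e^{-\langle\lambda,y\rangle},\qquad\Lambda(y,\lambda)=\sum_iy_i\big(\Psi_i(\lambda)-g_i(y)\lambda_i\big)-\Phi(\lambda).$$
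We use three standard facts.

**(S1)** A solution stopped at $\rho_n$ is a semimartingale with the characteristics displayed in $\mathcal L$ [12, Theorem II.2.42]. Its jump measure has compensator $(\nu+\sum_iY_t^i\mu_i)(dz)\,dt$. So its jumps lie in $\mathbb R_+^d$, and it is quasi-left-continuous.

**(S2)** If $\tau$ is a stopping time, then $Y_{\tau+\cdot}$, conditioned on a non-null $\mathcal F_\tau$-event contained in $\{\tau<\zeta\}$, is again a solution.

**(S3)** Given $n$ and $\delta>0$, there is $C$ such that any solution with $|Y_0|\le n$ moves a distance $\delta$ from $Y_0$ by time $h$ with probability at most $Ch$. To see this, apply Itô's formula to a bump function centred at $Y_0$.

**Lemma 1.** *For $\emptyset\neq K\subseteq G$, the function $v^K$ exists and is unique. Moreover $v_i^K(r)\ge c/r$ for $i\in K$ and $r\le1$.*

For irreducible mechanisms, finiteness of $v^K$ is essentially in [4].

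*Proof.* The definition of $\Psi_i$ gives
$$\psi_i(\lambda_i)-C(1+|\lambda|)\le\Psi_i(\lambda)\le\psi_i(\lambda_i)\le C\lambda_i(1+\lambda_i).\tag{4}$$
The vector field is smooth on $(0,\infty)^K$, and $\Psi_i$ is nonincreasing in $\lambda_j$ for $j\ne i$. By Kamke's comparison theorem, the flow preserves the coordinatewise order.

Let $v^{(N)}$ start from $N\mathbf 1_K$. The upper bound in (4) gives
$$1+1/v_i^{(N)}(r)\le(1+1/N)e^{Cr}.$$
Let $\psi=\min_{i\in K}\psi_i$. Then $\int^\infty dq/\psi(q)<\infty$. Also $\psi(q)/q\to\infty$, because each $\psi_i(q)/q$ is nondecreasing. By (4) there is $q_0$ such that $u=\max_iv_i^{(N)}$ satisfies $u'\le-\psi(u)/2<0$ a.e. on $\{u>q_0\}$. Hence either $u(r)\le q_0$ or $\int_{u(r)}^\infty dq/\psi(q)\ge r/2$.

So the $v^{(N)}$ are global, and they increase to a finite solution $v$ with $v_i(r)\ge1/(e^{Cr}-1)$ for $i\in K$.

If $\tilde v$ is another solution and $\eta>0$, then $v(r+\eta)\le\tilde v(r)$ for small $r$, and hence for all $r$. Let $\eta\downarrow0$ and exchange the roles of $v$ and $\tilde v$. ∎

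Put $W_t=Y_t-\ell(t)$.

**Lemma 2.** *Almost surely the following hold on $(0,\zeta)$.*

*(a) $Y^i>0$ for all $i\notin G$.*

*(b) $W\ge0$, and $W^j>0$ for all $j\in B\setminus R$.*

*(c) If $W_s^R=0$ for some $s\geq0$, then $W^R$ stays zero until the next jump of $Y^R$.*

*Proof.* (a) Put $\bar\psi(q)=\psi_i(q)^++C_nq$. Either $\psi_i(q)/q$ is bounded above, or $\bar\psi\le2\psi_i$ near infinity. In both cases $\int^\infty dq/\bar\psi(q)=\infty$. So $u'=\bar\psi(u)$, $u(0)=N$ has a global solution.

The process $e^{-u(s)Y_s^i}$, stopped at $\rho_n$, is a supermartingale, because for $|y|\le n$
$$\Lambda(y,u\mathbf 1_{\{i\}})-u'y_i\le y_i(\psi_i(u)+C_nu-u')\le0.$$
Hence $Y^i$ vanishes before $\rho_n$ with probability at most $e^{-Nx_i}$. Let $N\to\infty$, and then $n\to\infty$.

(b), (c) By (S1), for $j\in B$,
$$W_t^j=\int_0^t\sum_iW_s^i\tilde b_{ij}\,ds+\sum_{s\le t}\Delta Y_s^j.\tag{5}$$
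For $i\notin B$ we have $W^i=Y^i\ge0$. Thus (5) is a linear system with nonnegative off-diagonal coefficients and nondecreasing forcing, so $W\ge0$. By (3), the equations for $j\in R$ involve only $W^R$ and the jumps of $Y^R$. This gives (c).

By variation of constants, $W_t^j>0$ whenever
$$\sum_{i\ne j}b_{ij}\int_0^tW_s^i\,ds+\sum_{s\le t}\Delta Y_s^j>0.\tag{6}$$
Let $R'$ be the set of $j\in B$ for which "$W^j>0$ on $(0,\zeta)$" fails with positive probability. If $B\neq\emptyset$, all coordinates of $Y$ are positive near time $0$.

Suppose $j\in B$ has $(\nu+\sum_i\mu_i)(z_j>0)=\infty$, or has $b_{ij}>0$ for some $i\notin R'\cup\{j\}$. Then a.s. (6) holds for all $t>0$, so $j\notin R'$. Therefore $R'$ has property (3), and $R'\subseteq R$. ∎

**Lemma 3.** *For all $t,\eta>0$,*
$$P(t<\zeta,\ W_t^R=0,\ |W_t|<\eta)>0.$$
*If $B=\emptyset$, then for each $N$ this probability is bounded away from zero over all solutions with $|Y_0|\le N$.*

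*Proof.* Let $\lambda=\theta\mathbf 1$ with $\theta\ge1$. The process
$$\exp\Big(-\langle\lambda,Y_s-Y_0\rangle-\int_0^s\Lambda(Y_u,\lambda)\,du\Big),\tag{7}$$
stopped at $t\wedge\rho_n$, is a bounded positive martingale. Use it as the density of a probability measure $Q$.

Under $Q$, up to time $t\wedge\rho_n$, the jump compensator is multiplied by $e^{-\theta|z|}$. Applying $\mathcal L$ to $y_je^{-\langle\lambda,y\rangle}$ shows that $Y^j$ is a $Q$-martingale plus the time integral of the drift
$$\beta_j^\theta+\sum_iY^ib_{ij}^\theta+g_j(Y)Y^j,\qquad\beta_j^\theta=\partial_j\Phi(\lambda),\quad b_{ij}^\theta=-\partial_j\Psi_i(\lambda).$$
All these coefficients are nonincreasing in $\theta$. As $\theta\to\infty$, we have $\beta^\theta\to\beta$, $b_{ij}^\theta\to\tilde b_{ij}$ for $j\in B$, and $b_{jj}^\theta\to-\infty$ for $j\notin B$.

Once $\theta$ is so large that $b_{jj}^\theta+C_n\le0$ for all $j\notin B$, the drift of $|Y|$ is at most $C(1+|Y|)$, with $C$ independent of $n$ and $\theta$. By Gronwall's and Markov's inequalities, we can fix $n$ such that $Q(\rho_n\le t)\le1/2$ for all large $\theta$. Now let $\theta\to\infty$.

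For $j\notin B$, the drift of $Y^j$ before $\rho_n$ is at most $C-LY^j$, where $L=L(\theta)\to\infty$. So for $0<s\le t$,
$$E_Q[Y_s^j;\,s<\rho_n]\le e^{-Ls}E[Y_0^j]+C/L\to0.$$
For $j\in B$, the drift of $W^j$ is $\sum_iW^i\tilde b_{ij}+o(1)$, uniformly before $\rho_n$. Since $W\ge0$ and $W_0^B=0$, the last display and Gronwall's inequality give $E_Q|W^B_{t\wedge\rho_n}|\to0$.

Finally, the $Q$-probability that $Y^R$ jumps by time $t\wedge\rho_n$ is at most
$$t\int_{z^R\ne0}e^{-\theta|z|}\Big(\nu+n\sum_i\mu_i\Big)(dz),$$
which tends to $0$ by (3).

By Lemma 2(c), the event $\{t<\rho_n,\ W_t^R=0,\ |W_t|<\eta\}$ therefore has $Q$-probability at least $1/4$ for large $\theta$. So it has positive $P$-probability. If $B=\emptyset$, then $n$, $\theta$ and the bound on the density can be chosen in terms of $N$, $t$, $\eta$ and $\mathcal L$ only. ∎

## 3. Two hitting estimates

In this section, fix $\emptyset\neq K\subseteq G$, an integer $n$, and a continuous curve $y:[0,\infty)\to\mathbb R_+^d$ with $y_j(s)>0$ for all $j\notin K$ and all $s$. Write $v=v^K$ and $H=H_K$. For $u$ in a compact set,
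$$cH(\mathbf 1,r)\le H(y(u),r)\le CH(\mathbf 1,r).$$
For $\gamma\in\mathbb R$ and $0\le s\le t$ put
$$\kappa_\gamma(s,t)=\exp\int_0^se^{\gamma(t-u)}H(y(u),t-u)\,du.$$
This is nondecreasing in $s$. The *$\kappa_\gamma$-energy* of $\sigma$ is $\iint_{s\le t}\kappa_\gamma(s,t)\,\sigma(ds)\sigma(dt)$. For a constant curve,
$$\kappa_0(s,t)=k_K(y,t-s)/k_K(y,t).\tag{8}$$

Every nonzero finite measure $\sigma$ with compact support satisfies
$$(\sigma\otimes\sigma)\{0\le t-s<r\}\ge cr\qquad(0<r\le1).\tag{9}$$
Indeed, cover the support by $O(1/r)$ disjoint half-open intervals of length $r$ and apply Cauchy–Schwarz to their masses.

**Lemma 4.** *Suppose that, for some $\gamma$, a nonzero finite measure with compact support in $(0,\infty)$ has finite $\kappa_\gamma$-energy. Then*
$$\int_0^1rH(\mathbf 1,r)\,dr<\infty.\tag{10}$$
*Whenever (10) holds, for every $\gamma$ and $T$ we have $c\kappa_0\le\kappa_\gamma\le C\kappa_0$ on $\{0\le s\le t\le T\}$. Moreover $\log\kappa_\gamma(s,t)=o(1/(t-s))$ as $s\uparrow t$.*

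*Proof.* Let the measure be carried by $[a,T]$, with $0<a\le1$. There,
$$\kappa_\gamma(s,t)\ge\log\kappa_\gamma(s,t)\ge c\int_0^a1_{\{r>t-s\}}H(\mathbf 1,r)\,dr.$$
Integrating and using (9) gives (10).

The comparison of kernels follows from $|e^{\gamma r}-1|\le Cr$ on $[0,T]$. The last claim holds because $h\int_h^1H(\mathbf 1,r)\,dr\to0$, by (10) and dominated convergence. ∎

Fix $a\ge0$. On $\{a<\zeta\}$ define
$$S^-=\inf\{s\ge a:|Y_s|>n\text{ or }Y_s^j<y_j(s)\text{ for some }j\notin K\},$$
$$S^+=\inf\{s\ge a:|Y_s|>n\text{ or }Y_s^j>y_j(s)\text{ for some }j\notin K\}.$$
On $\{a\ge\zeta\}$ set $S^\pm=a$. The rest of this section uses only that $Y$ is a solution from time $a$ onwards.

**Lemma 5.** *For $t>a$ let*
$$M_s^t=\kappa_\gamma(s,t)\exp\big(-e^{\gamma(t-s)}\langle v(t-s),Y_s\rangle\big),\qquad a\le s<t.$$
*On $\{a<\zeta\}$, the process $M^t_{s\wedge S^-}$ is a supermartingale if $\gamma=-C_n$, and $M^t_{s\wedge S^+}$ is a submartingale if $\gamma=C_n$.*

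*Proof.* For $\lambda$ supported on $K$, put $\Theta_z(\lambda)=\Phi(\lambda)-\sum_{j\notin K}z_j\Psi_j(\lambda)$. Write $p=e^{\gamma(t-s)}$ and $v=v(t-s)$. By Itô's formula and the equation for $v$, the drift of $M^t$ is $M_s^t$ times
$$\sum_{i\in K}Y_s^i\Big[(\gamma-g_i(Y_s))pv_i+\Psi_i(pv)-p\Psi_i(v)\Big]+\Big[p\,\Theta_{y(s)}(v)-\Theta_{Y_s}(pv)\Big].$$
Each $\Psi_i$ is convex, $\Theta_z$ is concave, and both vanish at $0$. Also $\Theta_z$ is nondecreasing in $z$.

If $\gamma=-C_n$, then $p\le1$. So $\Psi_i(pv)\le p\Psi_i(v)$, and before $S^-$,
$$\Theta_{Y_s}(pv)\ge p\,\Theta_{Y_s}(v)\ge p\,\Theta_{y(s)}(v).$$
Every bracket is therefore nonpositive. If $\gamma=C_n$, then $p\geq1$, and before $S^+$ all these inequalities are reversed.

Finally, $M^t$ is bounded on compact subintervals of $[a,t)$, so no further localization is needed. ∎

**Proposition 6 (upper estimate).** *Let $F\subset(a,\infty)$ be compact and $\gamma=-C_n$. Put*
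$$\tau=\inf\{s\in F:s<S^-,\ Y_s^K=0\},$$
*and let $\sigma$ be the law of $\tau$ restricted to $F$. Then*
$$\int_{s\le t}\kappa_\gamma(s,t)\,\sigma(ds)\le\kappa_\gamma(a,t)\qquad(t>a).\tag{11}$$
*If $\sigma\ne0$, then (10) holds and $\sigma$ has finite $\kappa_0$-energy.*

*Proof.* By right-continuity, the infimum is attained when it is finite. Hence $M_\tau^t=\kappa_\gamma(\tau,t)$ on $\{\tau<t\}$. Optional stopping gives (11) with the integral taken over $s<t$.

Apply this at $t'>t$, let $t'\downarrow t$, and use Fatou's lemma. This includes the point $s=t$.

The right side of (11) is bounded on $F$, so $\sigma$ has finite $\kappa_\gamma$-energy. Now apply Lemma 4. ∎

**Proposition 7 (lower estimate).** *Assume (10), and let $\gamma=C_n$ and $T>a$. Let $\sigma$ be a finite measure carried by a compact set $F\subseteq[0,T]$, and put*
$$U(s,z)=\int_{t>s}\kappa_\gamma(s,t)\exp\big(-e^{\gamma(t-s)}\langle v(t-s),z\rangle\big)\,\sigma(dt).$$
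*If $U(s,0)\le m<\infty$ for all $s\in[a,T]$, then on $\{a<\zeta\}$,*
$$U(a,Y_a)\le m\,P\big(S^+\le T,\text{ or }Y_t^K=0\text{ for some }t\in F\cap[a,T]\ \big|\ \mathcal F_a\big).$$

*Proof.* Let
$$\tau_\delta=\inf\{s\ge a:\operatorname{dist}(s,F)+|Y_s^K|<\delta\}\wedge S^+\wedge T.$$
Fix $t\in F$ with $t>a$. If $s<t$ is close to $t$ and $s<\tau_\delta$, then $|Y_s^K|\ge\delta/2$. By Lemma 1, on that event
$$M_s^t\le\kappa_\gamma(s,t)e^{-c\delta/(t-s)}.$$
By Lemma 4, this deterministic bound tends to $0$ as $s\uparrow t$. Letting $s\uparrow t$ in $M_a^t\le E[M^t_{s\wedge\tau_\delta}\mid\mathcal F_a]$ gives
$$M_a^t\le E[\kappa_\gamma(\tau_\delta,t);\ \tau_\delta<t\mid\mathcal F_a].$$
Integrate against $\sigma(dt)$ over $t>a$. Since $U(T,0)=0$,
$$U(a,Y_a)\le E[U(\tau_\delta,0)\mid\mathcal F_a]\le m\,P(\tau_\delta<T\mid\mathcal F_a).$$

Let $\delta\downarrow0$ along a sequence. Then $\tau_\delta$ increases to some $\tau$, and $Y_{\tau_\delta}\to Y_\tau$ a.s. by quasi-left-continuity. Suppose $S^+>T$ and $\tau_\delta<T$ for all $\delta$. Then $\operatorname{dist}(\tau_\delta,F)+|Y^K_{\tau_\delta}|\le\delta$ for all $\delta$, so $\tau\in F$ and $Y_\tau^K=0$. ∎

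## 4. Proofs of Theorems 1 and 2

We use the curve $y(s)=\ell(s)+\varepsilon\mathbf 1_{R^c}$, for which $\kappa_0=\kappa^{K,\varepsilon}$. Its coordinates are positive, since $\ell_j(s)\ge x_je^{\tilde b_{jj}s}$ for $j\in B$.

### Theorem 2: necessity

Suppose $P(\mathcal Z_I\cap E\ne\emptyset)>0$. We may assume that $E$ is compact.

We first show that, with positive probability, $\mathcal Z_I\cap E$ contains a continuity time of $Y$. Suppose not. Then the predictable set $\{t\in E:t<\zeta,\ Y_{t-}^I=0\}$ a.s. consists of jump times, so it is Lebesgue-null. By the compensation formula it a.s. contains no jump time, so it is empty. But it contains $\mathcal Z_I\cap E$, because $Y_{t-}\le Y_t$. This is a contradiction.

At such a continuity time $t_0$, let $K=K(Y_{t_0})$. By Lemma 2, $I\subseteq K\subseteq G$, $W\geq0$ at all times, and $W_{t_0}^j>0$ for $j\notin K\cup R$. By continuity at $t_0$, there are rationals $\varepsilon>0$ and $0<a<a'<t_0$, and an integer $n$, for which $t_0<S^-$.

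There are countably many choices of $(K,\varepsilon,a,a',n)$, so one choice works with positive probability. Proposition 6, with $F=E\cap[a',\infty)$, gives a nonzero measure on $E$ of finite $\kappa^{K,\varepsilon}$-energy. Normalize it.

### Theorem 2: sufficiency

Let $K,\varepsilon,\sigma$ be given. We may assume $\varepsilon\le1$. Let $T_0=\max\operatorname{supp}\sigma$, choose $n\ge2+\sup_{s\le T_0+2}|\ell(s)|$, and put $\gamma=C_n$. By Lemma 4, (10) holds and $\sigma$ has finite $\kappa_\gamma$-energy.

*Step 1: choice of a time scale.* For $a\le T_0$ and $\eta\le\varepsilon/4$, let
$$A_{a,\eta}=\{a<\zeta,\ W_a^R=0,\ |W_a|<\eta\}.$$
Take $h\le1$ so small that $\ell$ oscillates by less than $\varepsilon/4$ on each interval $[a,a+2h]$ with $a\le T_0$.

Suppose that $A_{a,\eta}$ occurs, that $|Y_s-Y_a|<\varepsilon/4$ on $[a,a+2h]$, and that $Y^R$ does not jump in $(a,a+2h]$. By Lemma 2(c), $W^R=0$ and $|W|<\varepsilon$ on this interval. So $S^+>a+h$.

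By (S2), (S3) and (3), the last two suppositions fail with conditional probability at most $Ch$. We can therefore fix $h<\min\operatorname{supp}\sigma$ such that
$$P(S^+\le a+h\mid\mathcal F_a)\le\tfrac14\quad\text{on }A_{a,\eta},\quad\text{for all }a\le T_0,\ \eta\le\varepsilon/4.\tag{12}$$

*Step 2: a bounded potential.* The function $s\mapsto\int_{t\ge s}\kappa_\gamma(s,t)\,\sigma(dt)$ is finite $\sigma$-a.e. Choose a compact set $F\subseteq\operatorname{supp}\sigma$, of positive measure and diameter less than $h$, on which it is bounded by some $N$. Replace $\sigma$ by its restriction to $F$, and put $T=\max F$.

For $s\le T$ let $s'=\min(F\cap[s,\infty))$. Since $\kappa_\gamma$ is nondecreasing in its first argument,
$$U(s,0)\le\int_{t\ge s'}\kappa_\gamma(s',t)\,\sigma(dt)\le N.$$
Hence $m=\sup_{T-h\le s\le T}U(s,0)$ is finite. It is positive because $U(T-h,0)\geq\sigma(F)$.

*Step 3: hitting.* Choose $a\in[T-h,T)$ with $U(a,0)>m/2$. By dominated convergence, there is $\eta\in(0,\varepsilon/4]$ such that $U(a,z)>m/2$ whenever $|z^K|<\eta$.

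Since $\ell^K=0$, we have $U(a,Y_a)>m/2$ on $A_{a,\eta}$. Proposition 7, (12) and Lemma 3 give
$$P(\mathcal Z_K\cap F\ne\emptyset)\ge\tfrac14P(A_{a,\eta})>0.\tag{13}$$
As $\mathcal Z_K\subseteq\mathcal Z_I$ and $F\subseteq E$, Theorem 2 follows. ∎

### Proof of Theorem 1

Now $\ell=0$ and $R=\emptyset$, so the curve is the constant $\varepsilon\mathbf 1$. Put $k=k_K(\varepsilon\mathbf 1,\cdot)$. By (8), finite energy means
$$\iint_{s\le t}k(t-s)\,\sigma(ds)\sigma(dt)<\infty.$$
If $\int_0^1k<\infty$, Lebesgue measure on $[1,2]$ has finite energy. Conversely, $k$ is nonincreasing, so (9), integrated over the level sets of $k$, bounds the double integral below by $c\int_0^1k$. Theorem 2 now gives the criterion (2).

Assume (2) and fix $N$. The choices in Steps 1–3 do not depend on $Y_0$. By (13) and Lemma 3, there is $p>0$ such that $P(\mathcal Z_I\neq\emptyset)\geq p$ for every solution with $|Y_0|\le N$.

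Let $\tau_j=\inf\{t\in[j,\zeta):|Y_t|\le N\}$ and $A_u=\{\mathcal Z_I\cap[u,\infty)\ne\emptyset\}$. By (S2), for $j\ge u$,
$$P(A_u\mid\mathcal F_{\tau_j})\ge p\quad\text{on }\{\tau_j<\infty\}.$$
The left side converges a.s. to $1_{A_u}$ as $j\to\infty$. So $A_u$ holds a.s. on the event that every $\tau_j$ is finite. Let $u$ and $N$ range over the integers. ∎

## 5. Proof of Theorem 3

### (a) Hausdorff dimension

Let $\Sigma_K=\{y:K(y)=K\}$. If $y,y'\in\Sigma_K$ and $y'\le uy$ with $u\ge1$, then $H_K(y',\cdot)\le uH_K(y,\cdot)$, so $\alpha(y')\le u\alpha(y)$. Hence $D$ is continuous on each $\Sigma_K$.

**Upper bound.** Fix $K\subseteq G$, a constant curve $y\in\Sigma_K$, an integer $n$, and $0<a<a'<T$. Let
$$A=\{s\in[a',T]:s<S^-,\ Y_s^K=0\}.$$
We claim that $\dim_HA\le D(y)$ a.s.

We may assume $P(A\neq\emptyset)>0$. Then (10) holds by Proposition 6. Apply (11) with $F=[t-h,t]\cap[a',T]$, and use Lemma 4 and (8). This gives
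$$P(A\cap[t-h,t]\ne\emptyset)\le C/k_K(y,h)\qquad(t\in[a',T],\ h<a').$$
Cover $[a',T]$ by $O(1/h)$ such intervals, and let $N_h$ be the number that meet $A$. For $p>D(y)$,
$$\liminf_{h\downarrow0}h^pE[N_h]\le C\liminf_{h\downarrow0}\frac{h^{p-1}}{k_K(y,h)}=0.$$
By Fatou's lemma along a suitable sequence, $A$ a.s. has zero $p$-dimensional Hausdorff measure. This proves the claim.

Given $\eta>0$, every continuity time $t\in\mathcal Z_I\cap O$ lies in such a set $A$ with rational parameters, $K=K(Y_t)$ and $D(y)\le D(Y_t)+\eta$. There are countably many such sets and countably many jump times. The upper bound follows.

**Lower bound.** Fix $y',y\in\Sigma_K$ with $y_j'<y_j$ for $j\notin K$ and $\alpha(y)<1$. Let $\tau$ be a stopping time with $Y_\tau\le y'$ on $\{\tau<\zeta\}$. In particular $Y^K_\tau=0$ there. We claim that a.s. on this event,
$$\dim_H(\mathcal Z_K\cap[\tau,\tau+h_0])\ge1-\alpha(y)\quad\text{for every }h_0>0.\tag{14}$$

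Condition on $\{\tau<\zeta\}$. Use the constant curve $y$ and an integer $n>|y|+1$. Condition (10) holds, because
$$\int_0^1rH_K(y,r)\,dr=\int_0^1\log k_K(y,h)\,dh<\infty.$$
Fix $p\in(\alpha(y),1)$ and $\eta\in(0,1/2)$. By (S3), choose $h\le h_0$ such that, with probability at least $1-\eta$, we have $|Y|\le n$ and $Y^j\le y_j$ for all $j\notin K$ throughout $[\tau,\tau+2h]$.

Let $F\subseteq[1,1+h]$ be a self-similar Cantor set whose Hausdorff and box dimensions equal $p$. Its natural measure satisfies $\sigma([t,t+r])\le Cr^p$.

Take $p'\in(\alpha(y),p)$. By Lemma 4 and (8), $\kappa_\gamma(s,t)\le C(t-s)^{-p'}$ for $1\le s<t\le1+h$. So $U(\cdot,0)$ has a finite positive supremum $m$ on $[1,1+h]$. By Fatou's lemma, $U(\cdot,0)$ is lower semicontinuous. Therefore
$$\Gamma=\{a\in[1,1+h):U(a,0)>(1-\eta)m\}$$
has positive Lebesgue measure.

Let $A$ be the closure of $\{u\in[0,h]:\tau+u<\zeta,\ Y^K_{\tau+u}=0\}$. By right-continuity, taking the closure adds only countably many points. For $a\in\Gamma$, apply Proposition 7 with $T=1+h$ to the process $(Y_{\tau+s-a})_{s\ge a}$. It gives
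$$P(a\in F-A)\ge1-2\eta,$$
where $F-A$ is the set of differences. By Fubini's theorem, $F-A$ has positive Lebesgue measure with probability at least $1-2\eta$.

On that event, the product inequality $\dim_H(F\times A)\le\overline{\dim}_BF+\dim_HA$ [7, Chapter 7] gives
$$1=\dim_H(F-A)\le\dim_H(F\times A)\le p+\dim_HA.$$
Letting $\eta\downarrow0$ and $p\downarrow\alpha(y)$ proves (14).

Almost surely, (14) holds simultaneously for all rational $y',y$ as above and all stopping times $\tau=\inf\{s\ge q:Y_s\le y'\}$ with $q>0$ rational. Let $t\in\mathcal Z_I\cap O$ with $D(Y_t)>0$, and put $K=K(Y_t)$. Choose such $y',y\in\Sigma_K$ with $Y_t\le y'$ and $D(y)$ arbitrarily close to $D(Y_t)$. Choose $q<t$ with $[q,t]\subset O$. Then $\tau\in[q,t]$, and (14) gives $\dim_H(\mathcal Z_I\cap O)\ge D(y)$. ∎

### (b) Lebesgue measure

Apply Theorem 2 with $E=\{t\}$. It shows that $P(t\in\mathcal Z_I)>0$ if and only if $\kappa^{K,\varepsilon}(t,t)<\infty$ for some admissible $K$ and $\varepsilon$. For every $t>0$, this is equivalent to the stated condition. Fubini's theorem finishes the proof. ∎

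### (c) Interior

Suppose $\mathcal Z_I$ contains an open interval. Choose a time in it at which the number of zero coordinates is minimal. By right-continuity, the set of zero coordinates is constant just after that time. So there are deterministic $K$ with $I\subseteq K\subseteq G$, and $a<T$, $\varepsilon$, $n$, such that
$$A=\{T<\zeta;\ Y^K=0,\ Y^j\ge\varepsilon\ (j\notin K)\text{ and }|Y|\le n\text{ on }[a,T]\}$$
has positive probability.

Use the martingale (7) with $\lambda=v^K(r)$, started at time $a$ and stopped when $|Y|$ exceeds $n$. On $A$, its value at time $T$ is $\exp\int_a^TH_K(Y_u,r)\,du$. Hence
$$P(A)\le\exp\big(-(T-a)H_K(\varepsilon\mathbf 1,r)\big)\quad\text{for all }r>0.$$
So $H_K(\mathbf 1,\cdot)$ is bounded.

Conversely, suppose $H_K(\mathbf 1,\cdot)$ is bounded on $(0,1]$. By the proof of (b), $P(Y_1^K=0,\ \rho_n>1)>0$ for some $n$. For $1\le s<t\le2$, apply Proposition 7 with $y\equiv n\mathbf 1$, $a=s$, $T=t$, $\sigma=\delta_t$ and $m=\kappa_\gamma(t,t)$. Since $\kappa_\gamma(s,t)/\kappa_\gamma(t,t)\ge1-C(t-s)$, we get
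$$P(Y_s^K=0,\ Y_t^K\ne0,\ t<\rho_n)\le C(t-s).$$
Sum over dyadic partitions of $[1,1+h]$ and use right-continuity:
$$P([1,1+h]\subseteq\mathcal Z_K)\ge P(Y_1^K=0,\ \rho_n>1+h)-Ch.$$
The right side is positive for small $h$. ∎

### (d) The origin

Let $(P_t)$ be the Feller semigroup of the CBI process, and let $v=v^{[d]}$. For $q>0$ put
$$\phi_r(z)=e^{-qr}k(r)e^{-\langle v(r),z\rangle},\qquad f=\int_0^\infty\phi_r\,dr.$$
The function $f$ is bounded and continuous. The affine transform formula [5], at $\lambda=v(r)$, reads
$$P_te^{-\langle v(r),\cdot\rangle}(z)=\exp\Big(-\langle v(r+t),z\rangle-\int_r^{r+t}\Phi(v(u))\,du\Big).$$
Equivalently, $e^{-qt}P_t\phi_r=\phi_{r+t}$. So $\int_\eta^\infty\phi_r\,dr$ is the $q$-potential of $\phi_\eta$.

Since $k(\eta)\le\eta^{-1}\int_0^1k$, Lemma 1 shows that $\phi_\eta\to0$ uniformly on $\{|z|\ge\delta\}$ as $\eta\downarrow0$. Apply the strong Markov property to this potential at $\tau_\delta=\inf\{t:|Y_t|<\delta\}$, and let $\eta\downarrow0$. This gives
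$$f(z)=E_z[e^{-q\tau_\delta}f(Y_{\tau_\delta})].$$
By quasi-left-continuity, $\tau_\delta$ increases to the hitting time $\tau_0$ of the origin. Hence $E_z[e^{-q\tau_0}]=f(z)/f(0)$. For $d=1$ this formula is in [6].

Let $d_s=\inf\{t\ge s:Y_t=0\}$. By the Markov property,
$$E_0[e^{-qd_s}]=\frac{\int_s^\infty e^{-qr}k(r)\,dr}{\int_0^\infty e^{-qr}k(r)\,dr}.\tag{15}$$
By continuity in $s$, the same formula holds for $d_{s+}$. Letting $s\downarrow0$ shows that the origin is regular for itself. So the closed zero set is the closed range of a possibly killed subordinator, the inverse local time [2, Chapter IV; 3, Chapter 2].

Let $V$ be the potential measure of this subordinator. The strong Markov property at its first passage above $s$ gives
$$\int_{(s,\infty)}e^{-qr}V(dr)=E_0[e^{-qd_{s+}}]\int e^{-qr}V(dr).$$
By (15), $V$ is proportional to $k(r)\,dr$. A linear time change makes the constant equal to one, which gives the stated exponent. ∎

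## 6. Examples

**Example 1 (Feller's condition with arbitrary jumps and interaction).** Suppose all $c_i>0$. The proof of Lemma 1 gives $c/r\le v_i^K(r)\le C/r$ for $i\in K$ and $r\le1$. By (4), $\Psi_i(v^K)\sim c_i(v_i^K)^2$ as $r\downarrow0$, so $rv_i^K(r)\to1/c_i$. The jump parts of $H_K$ are $o(1/r)$. Hence
$$rH_K(y,r)\longrightarrow\sum_{i\in K}\frac{\beta_i+\sum_{j\notin K}y_jb_{ji}}{c_i}.$$

So the types in $I$ vanish together with positive probability if $\sum_{i\in I}\beta_i/c_i<1$, and never if this sum exceeds $1$. Test (2) decides the case of equality. For attainment with positive probability, this removes the restrictions in [13] on the jumps, on $b$ and on the interaction.

The local dimension is
$$D(y)=\Big(1-\sum_{i:\,y_i=0}\frac{\beta_i+\sum_jy_jb_{ji}}{c_i}\Big)^+.$$
Unlike the one-type case, it depends on where the boundary is hit.

**Example 2 (a transition at index $3/2$).** Let $d=2$, $b,\beta>0$, $\xi\in(1,2)$, and
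$$\Phi(\lambda)=\beta\lambda_1,\qquad\Psi_1(\lambda)=\lambda_1^2-b\lambda_2,\qquad\Psi_2(\lambda)=\lambda_2^\xi.$$
Here a Feller diffusion with immigration feeds a stable branching population. For any $g$, type 2 vanishes with positive probability if and only if
$$\xi>\tfrac32\ \text{ and }\ \beta<1,\qquad\text{or}\qquad\xi=\tfrac32\ \text{ and }\ \beta<\frac2{1+\sqrt{1+16b}}.$$
The criterion of [10] never applies to type 2, because that type receives no direct immigration.

To prove the claim, put $p=1/(\xi-1)>1$. For both $K=\{2\}$ and $K=\{1,2\}$ we have $v_2(r)=(p/r)^p$.

For $K=\{2\}$, we get $H_K(\varepsilon\mathbf 1,r)=\varepsilon b(p/r)^p$. So the integral in (2) diverges for every $\varepsilon>0$.

For $K=\{1,2\}$, we get $H_K=\beta v_1$, where $v_1'=-v_1^2+b(p/r)^p$. The forcing term is decreasing, so the time shift used in Lemma 1 lets us compare $v_1$ with sub- and supersolutions that blow up at $0$.

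- If $p<2$, then $1/r$ is a subsolution and $1/r+Cr^{1-p}$ is a supersolution for large $C$. So $k_K(h)$ is comparable to $h^{-\beta}$.
- If $p=2$, then $v_1=A/r$ with $A=(1+\sqrt{1+16b})/2$. So $k_K(h)=h^{-\beta A}$.
- If $p>2$, then $A/r$ is a subsolution near $0$ for every $A$. So the integral in (2) diverges.

Theorem 1 now gives the claim.
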